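# Prime Quotients and Multiplier Algebras of Low Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the multiplier algebra $M(A)$ of a $\sigma$-unital $C^*$-algebra $A$ has low rank. It has real rank zero if and only if $A$ and the multiplier algebras of all its prime quotients do. When $A$ has stable weak cancellation this gives an intrinsic criterion: $A$ has real rank zero, and in no non-unital prime quotient does a non-zero $K_1$-class belong to every non-zero ideal. This corrects a conjecture of Brown and Pedersen that was disproved by Thiel. We also show that $M(A)$ has stable rank one if and only if $A$ has stable rank one and all its primitive quotients are unital, and we characterize the separable $A$ for which $M(A)$ is extremally rich. As applications we answer several questions of Brown and Pedersen, and we find the von Neumann algebras whose stable multiplier algebras have real rank zero.

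## 1. INTRODUCTION

A normal space and its Stone–Čech compactification have the same covering dimension. For a $C^*$-algebra $A$ the compactification is replaced by the multiplier algebra $M(A)$, and dimension by various ranks. The corresponding equality then fails, even for the lowest values of the rank.

Recall that a unital $C^*$-algebra has *stable rank one* ($\operatorname{tsr}=1$) if its invertible elements are dense [19], and *real rank zero* ($\operatorname{RR}=0$) if its invertible self-adjoint elements are dense among the self-adjoint ones [4]. It is *extremally rich* if the *quasi-invertible* elements $xuy$, with $x,y$ invertible and $u$ an extreme point of the unit ball, are dense [5]. A non-unital algebra has one of these properties when its unitization does. As in [6], we call them the *low ranks*. Each passes from $M(A)$ to $A$. The problem is to say, in terms of a $\sigma$-unital algebra $A$, when it passes back.

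The case of real rank zero has attracted the most attention. If $\operatorname{RR}(A)=0$, then $\operatorname{RR}(M(A))=0$ is equivalent to a Weyl–von Neumann theorem: every self-adjoint multiplier is diagonal up to a small element of $A$, cf. [8], [21]. Brown and Pedersen conjectured in [4] that $K_1(A)=0$ is sufficient. Zhang [22] proved this for purely infinite simple algebras, and Lin [12, Theorem 10] for algebras of stable rank one; see also [13]. But Thiel [20] found counterexamples, and the condition is not necessary, as unital algebras show. The problem of finding necessary and sufficient conditions is raised in [20].

For non-simple algebras the main tools are those of Brown and Pedersen [6]. They give conditions under which low rank of multiplier algebras survives extensions, increasing unions, and countable closed covers of the primitive ideal space, and they settle the problem for $CCR$ algebras. They ask whether their sufficient condition for stable rank one is always necessary. Extremal richness of $M(A)$ had earlier been studied for simple $A$ by Larsen and Osaka [11] and Perera [17].

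We shall see that the non-unital prime quotients of $A$ are decisive in all three cases. Section 2 treats stable rank. By Theorem 2.6, $\operatorname{tsr}(M(A))=1$ if and only if $\operatorname{tsr}(A)=1$ and every primitive quotient of $A$ is unital.

Sections 3 and 4 contain the main results. Theorem 3.6 says, for every $\sigma$-unital $A$, that
$$
\operatorname{RR}(M(A))=0\iff \operatorname{RR}(A)=0\ \text{ and }\ \operatorname{RR}(M(A/P))=0\ \text{ for every prime ideal }P .
$$
If $A$ has stable weak cancellation, Theorem 4.3 turns this into
$$
\operatorname{RR}(M(A))=0\iff \operatorname{RR}(A)=0\ \text{ and }\ \bigcap_{0\ne L\triangleleft B}K_1(L)=0\ \text{ for every non-unital prime quotient }B .
$$
The cancellation hypothesis holds for algebras of stable rank one, and for algebras of real rank zero that are purely infinite or extremally rich. For stable $A$ the condition reduces to the vanishing of $K_1$ for all quotients.

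Section 5 characterizes extremal richness of $M(A)$, assuming that $A$ is separable. Section 6 contains applications, examples and questions.

Several ideas come from earlier work. The use of multipliers with dense range is taken from the proof of [6, Theorem 2.12]. The formula for $y$ in 2.4 adapts the passage from scaling elements to isometries in [3]. The maximality argument in 3.5 is the one behind the Hofmann–Mislove theorem [9]. The proof of 4.2 is modelled on Perera's theorem on lifting units [16].

## 2. UNITAL QUOTIENTS AND STABLE RANK ONE

**2.1. Conventions.** (i) Ideals are closed and two-sided, $I^\perp$ is the annihilator of $I$, and $Q(A)=M(A)/A$. For $x\in M(A)$ we write $\operatorname{id}(x)$ for the ideal of $A$ generated by $AxA$, and if $x\ge0$ we write $\operatorname{her}(x)$ for the closure of $xAx$. An element and its image in a quotient are denoted by the same letter. The kernel of $M(A)\to M(A/I)$ is $M(A,I)$. This map is surjective when $A$ is $\sigma$-unital [15, Theorem 10]. Primitive ideals are prime, and the converse holds for separable algebras.

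(ii) *Throughout, $A$ is $\sigma$-unital and $g$ is a strictly positive element.* For $0\le\alpha<\beta$ put $A(\alpha,\beta)=\operatorname{her}(f(g))$, where $f$ is continuous, positive on $]\alpha,\beta[$ and zero elsewhere. Let $I_\beta$ be the ideal generated by $A(0,\beta)$.

An ideal $I$ is *co-unital* if $A/I$ is unital or zero. Each $I_\beta$ is co-unital, and each co-unital ideal contains some $I_\beta$. We call $A$ *pointwise unital* if all its primitive quotients are unital. This means that every primitive ideal contains some $I_{1/n}$, and it implies $\bigcap I_{1/n}=0$.

(iii) Suppose $(x_n)$ is a bounded sequence in $A$ with $x_n^*x_m=0=x_nx_m^*$ for $n\ne m$, and that $x_n^*x_n,\ x_nx_n^*\in A(0,\beta_n)$, where $\beta_n\to0$. Then $ax_n\to0$ for each $a\in A$, and $\sum x_n$ converges strictly in $M(A)$. The sum belongs to $A$ only if $\|x_n\|\to0$.

**2.2. Lemma.** *If $x\in M(A)$ and both $xA$ and $x^*A$ are dense in $A$, then $x=u|x|$ with $u$ unitary in $M(A)$. Thus $x$ is the limit of the invertible elements $u(|x|+\varepsilon)$, and these are self-adjoint if $x$ is.*

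*Proof.* The rule $|x|a\mapsto xa$ extends to a unitary operator $u$ on the Hilbert module $A$, cf. [10, Proposition 3.8]. If $x=x^*$, then $u$ commutes with $|x|$, and so $u=u^*$. $\square$

The case $I=A$ of the next lemma is contained in [6, Theorem 2.12(ii′)].

**2.3. Lemma.** *If $A$ is pointwise unital and $I$ is an ideal of stable rank one, then $\operatorname{tsr}(M(A,I))=1$.*

*Proof.* Put $N=M(A,I)$. The image of $N$ in the unital algebra $A/I_{1/n}$ equals the image of $I$, which has stable rank one. Hence the elements of $1+N$ that are invertible in $A/I_{1/n}$ form a dense open subset of $1+N$. By Baire's theorem, the elements $x\in 1+N$ that are invertible in every irreducible representation of $A$ are dense.

For such an $x$ the right ideals $xA$ and $x^*A$ are dense in $A$, since a proper closed right ideal is annihilated by a pure state. The unitary $u$ of 2.2 lies in $1+N$. So $x$ is a limit of the invertible elements $(1+\varepsilon)^{-1}u(|x|+\varepsilon)$ of $1+N$. $\square$

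**2.4. Construction.** Let $P$ be a prime ideal with $A/P$ non-unital, and let $K_1\supset K_2\supset\cdots$ be ideals not contained in $P$. The spectrum of $g$ in $A/P$ accumulates at $0$. So there are numbers $\beta_1>\alpha_1>\beta_2>\cdots\to0$ such that no $B_n=A(\alpha_n,\beta_n)$ is contained in $P$. We build a backward shift along the mutually orthogonal algebras $B_n$.

Put $C_1=B_1$. Suppose $C_n\subset B_n$ is a hereditary subalgebra not contained in $P$. Since $P$ is prime, the closed span of $C_nK_nB_{n+1}$ contains an element $t_n$ whose image in $A/P$ has norm one. Put
$$
z_n=t_n\max(|t_n|,\tfrac12)^{-1},\qquad H_n=\operatorname{her}\big((|t_n|-\tfrac12)_+\big).
$$
Then $z_n$ is a contraction in $K_n$, with $z_nz_n^*\in C_n$ and $z_n^*z_n\in B_{n+1}$. Moreover $z_n^*z_n$ acts as a unit on $H_n$, and $H_n$ lies in $B_{n+1}\cap K_n$ but not in $P$.

To continue we need a hereditary subalgebra $C_{n+1}\subset H_n$, not contained in $P$, and a positive $a_n\in H_n$ of norm one with $a_nC_{n+1}=0$. These exist in each of the following two cases.

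(a) *$P=0$ and $A$ has no minimal projection.* Then $\dim H_n>1$, so $H_n$ contains two orthogonal non-zero positive elements.

(b) *$A/P$ has a non-zero simple ideal $L$ which is elementary or purely infinite, and every ideal not contained in $P$ meets $P$ non-trivially.* Here $L$ is the least non-zero ideal of $A/P$. So we can choose mutually equivalent non-zero projections $e_n\in L$ with $e_n$ in the image of $B_n$. Assuming inductively that $e_n$ is in the image of $C_n$, we let $t_n$ lift a partial isometry from $e_{n+1}$ to $e_n$. Then $z_n$ lifts the same partial isometry, and $e_{n+1}$ is in the image of $H_n$. By hypothesis $H_n\cap P\neq0$. Choose positive elements $a_n,a'$ of norm one in $H_n\cap P$ with $a'a_n=a_n$, and let $C_{n+1}$ be the closure of $(1-a')H_n(1-a')$.

In either case put
$$
x=\sum_n z_n,\qquad r=(1-x^*x-z_1z_1^*)^{1/2},\qquad y=x+r,
$$
and define $y_N$ in the same way from $z_1,\dots,z_N$. We have $rz_n=0$ for $n\ge2$. Hence $y^*y=1-z_1z_1^*+t+t^*$, where $t=(1-z_1z_1^*)^{1/2}z_1$, and the same formula holds for $y_N^*y_N$. Also $ra_n=0=x^*a_n$. Therefore
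$$
y_N\in1+K_1,\qquad y\in1+M(A,K_1),\qquad y_N\to y\text{ strictly},\qquad y_N^*y_N=y^*y\in1+K_1, \tag{1}
$$
$$
y^*a_n=0\ \text{ for all }n,\qquad y_N^*a_n=0\ \text{ for }n\le N. \tag{2}
$$
Since $\sum a_n\notin A$, the image of $y$ in $Q(A)$ is a non-unitary isometry. In case (b), the image of $y$ in $M(A/P)$ is a co-isometry with $1-y^*y=e_1$.

If $L$ is a non-zero simple ideal of $A$, then $L^\perp$ is prime. We call $L$ *unbounded* if $A/L^\perp$ is non-unital.

**2.5. Lemma.** *Let $L_1,L_2,\dots$ be a finite or infinite sequence of distinct unbounded simple ideals, each elementary or purely infinite, and let $E$ be their closed sum. There is an isometry $v\in M(A)$ such that $q=1-vv^*$ lies in $M(A,E)$ and, for each $k$, the image of $q$ in $M(A/L_k^\perp)$ is not in $A/L_k^\perp$.*

*Proof.* For each $k$ choose algebras $B_n$ as in 2.4, with $P=L_k^\perp$ and $\beta_1<1/k$. Each meets $L_k$ non-trivially, so there are mutually equivalent non-zero projections $e_{k,n}\in B_n\cap L_k$, $n\ge1$. Let $t_{k,n}$ be a partial isometry from $e_{k,n}$ to $e_{k,2n}$. By 2.1(iii) we may take $v=1-\sum e_{k,n}+\sum t_{k,n}$, and then $q=\sum e_{k,2n-1}$ has the required properties. $\square$

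**2.6. Theorem.** *For a $\sigma$-unital $C^*$-algebra $A$ the following conditions are equivalent:*

(i) $\operatorname{tsr}(M(A))=1$.

(ii) $\operatorname{tsr}(A)=\operatorname{tsr}(Q(A))=1$.

(iii) *$\operatorname{tsr}(A)=1$ and every primitive quotient of $A$ is unital.*

*Proof.* Clearly (i) implies (ii), and (iii) implies (i) by 2.3. Suppose $B$ is a non-unital prime quotient of $A$. If $B$ has a minimal projection, this generates an unbounded elementary ideal, and 2.5 gives a non-unitary isometry in $Q(B)$. Otherwise 2.4(a) gives one. Since $Q(B)$ is a quotient of $Q(A)$, condition (ii) fails. $\square$

By 2.1(ii), this answers [6, Question 5.8(i)] affirmatively.

## 3. REAL RANK ZERO AND PRIME QUOTIENTS

It is not clear how to glue invertible approximants of a self-adjoint multiplier that are found in two different quotients. We therefore replace the approximation problem by a problem about unitaries in $1+A$, whose solutions can be glued.

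**3.1. Known results.** For a hereditary subalgebra $H$ of a $C^*$-algebra $B$, let $\mathcal U(H)$ be the group of unitaries in $1+H$. Its identity component $\mathcal U_0(H)$ consists of the finite products of elements $\exp(ik)$ with $k\in H_{\rm sa}$. In particular, elements of $\mathcal U_0$ lift from quotients. Now assume $\operatorname{RR}(B)=0$.

(i) Quotients and hereditary subalgebras of $B$ have real rank zero. If $B$ is $\sigma$-unital, it has an increasing sequence of projections as an approximate identity [4].

(ii) The map $K_1(H)\to K_1(B)$ is injective. For ideals this holds because projections lift [4, 3.14], and $H$ has the same $K$-theory as the ideal it generates. We regard $K_1(H)$ as a subgroup of $K_1(B)$. Taking $H=L_1\oplus L_2$, we see that $K_1(L_1)\cap K_1(L_2)=0$ for orthogonal ideals $L_1,L_2$.

(iii) (Lin) If $u\in\mathcal U(B)$ and $[u]=0$ in $K_1(B)$, then $u\in\mathcal U_0(B)$ [14, Lemma 2.2]. If $B$ is unital, such a $u$ is a limit of unitaries with finite spectrum [12]. Hence $u=\exp(ik)\exp(ik')$ with $k,k'$ self-adjoint of norm at most $\pi$.

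(iv) (Zhang, cf. [4, 3.14 and 3.15]) If $B$ is an ideal in a unital $C^*$-algebra $F$, if $\operatorname{RR}(F/B)=0$, and if the exponential map $K_0(F/B)\to K_1(B)$ vanishes, then projections lift from $F/B$ to $F$.

**3.2. Definitions.** A *pair* $(T,b)$ consists of a unitary $T$ and a positive contraction $b$ in $M(A)$ such that $(T-1)b\in A$. It is *solvable* if
$$
\inf\{\|(U-T)b\| : U\in\mathcal U_0(A)\}=0 .
$$

Let $h\in M(A)_{\rm sa}$, let $\varepsilon>0$, and let $e$ be a positive contraction in $A$. Define commuting elements of $M(A)$ by
$$
s=\max(-1,\min(1,h/\varepsilon)),\qquad c=(1-s^2)^{1/2},\qquad m=\max(0,\min(1,2-|h|/\varepsilon)).
$$
Thus $cm=c$, and $w_\pm=\pm c+is$ are unitary. Put
$$
T=w_-^*w_+=1-2cw_+,\qquad b=1-m(1-e)m .
$$
Then $(T-1)b=(T-1)em\in A$. We call $(T,b)$ a *test pair*. Since $T=-\exp(2i\arcsin s)$, its class in $K_1(M(A))$ is zero. The image of a test pair in $M(A/I)$ is a test pair.

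**3.3. Proposition.** *Assume $\operatorname{RR}(A)=0$. Then $\operatorname{RR}(M(A))=0$ if and only if every test pair is solvable.*

*Proof.* Suppose $\operatorname{RR}(M(A))=0$, and let $C$ be the closure of $cM(A)c$. Then $T\in\mathcal U(C)$. By 3.1(ii) and (iii), $T$ is a finite product $\prod\exp(ik_j)$ with $k_j\in C_{\rm sa}$. Let $(f_n)$ be an approximate identity for $A$ that asymptotically commutes with the $k_j$, and put
$$
U_n=\prod_j\exp(if_n^{1/2}k_jf_n^{1/2})\in\mathcal U_0(A).
$$
In $\ell^\infty(M(A))/c_0(M(A))$ the element $f=(f_n)$ commutes with the $k_j$, and $U=(U_n)$ equals $\prod\exp(ifk_j)$. The function $t\mapsto\prod\exp(itk_j)-T$ on $[0,1]$ takes values in $C^*(\{k_j\})$ and vanishes at $1$. Hence $U-T$ is in the closed span of the elements $f^l(1-f)k$ with $l\geq 0$ and $k\in C$. But $km=k$, so $kb=kem\in A$ and $(1-f)kb=0$. Thus $\|(U_n-T)b\|\to0$.

Conversely, suppose every test pair is solvable, and fix $h$ and $\varepsilon$. We shall find self-adjoint multipliers $h_n$ such that
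$$
\|h_n-h\|\le3\varepsilon\qquad\text{and}\qquad \operatorname{dist}(g,h_nA)\to0. \tag{3}
$$
This is enough. It shows that the open sets $\{h:\operatorname{dist}(g,hA)<1/j\}$ are dense in $M(A)_{\rm sa}$. By Baire's theorem so is their intersection, whose elements satisfy $\overline{hA}=A$, and 2.2 applies.

Let $(e_n)$ be an approximate identity for $A$, and put $b_n=1-m(1-e_n)m$. Choose $U_n\in\mathcal U_0(A)$ with $\|(U_n-T)b_n\|\to0$, and put $u_n=w_-U_n$. Let $h_\pm=(\pm h-2\varepsilon)_+$, so that $b_nh_\pm=h_\pm$ and $w_+h_\pm=\pm ih_\pm$. Also $b_na\to a$ for $a\in A$. Therefore $(u_n-w_+)x\to0$ for every $x$ in the set $X=A\cup\mathbb Ch_+\cup\mathbb Ch_-$. This set is invariant under left multiplication by $w_+$ and $w_+^*$, so polynomial approximation gives
$$
f(u_n)x\to f(w_+)x\qquad(f\in C(\mathbb T),\ x\in X). \tag{4}
$$

Define functions on the circle by
$$
\varphi(z)=\max\big(-1,\min(1,\tfrac2{\sqrt3}\operatorname{Im}z)\big),\qquad \chi(z)=\max(0,\min(1,2\operatorname{Re}z)).
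$$
Then $1-\varphi^2=\rho_++\rho_-$, where $\rho_\pm$ is positive when $\pm\operatorname{Re}z>\frac12$ and zero elsewhere.

Fix $n$ and write $u=u_n$. Since $u\in w_-+A$ and $\operatorname{Re}w_-\le0$, we have $\rho_+(u)\in A$. Let $H=\operatorname{her}(\rho_+(u))$. The element $\varphi(u)$ induces a multiplier $\theta$ of $H$ with $1-\theta^2=\rho_+(u)\in H$. So $\frac12(1+\theta)$ is a projection modulo $H$. Its image under the exponential map is, up to sign, the class of $\psi(u)\in\mathcal U(H)$, where
$$
\psi(z)=\exp\big(\pi i(1+\varphi(z))\big)\ \text{ if }\operatorname{Re}z\ge0,\qquad\psi(z)=1\ \text{ if }\operatorname{Re}z\le0 .
$$
The map $\psi:\mathbb T\to\mathbb T$ has degree one, so there is a homotopy $(\psi_t)$ from $\psi$ to the identity map. Since $\psi(w_-)=1$, the path $\psi_t(w_-)^*\psi_t(u)$ in $\mathcal U(A)$ joins $\psi(u)$ to $U_n$. Thus $[\psi(u)]=0$ in $K_1(A)$, and hence in $K_1(H)$.

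Apply 3.1(iv) to $F=H+C^*(1,\theta)\subset M(H)$. We obtain $d_n\in H_{\rm sa}$ such that $\theta+d_n$ is a self-adjoint unitary. In particular $\|d_n\|\le2$. Put $s_n=\varphi(u)+d_n\in M(A)$. The element $s_n^2-\varphi(u)^2$ lies in $H$, where it equals $(\theta+d_n)^2-\theta^2=\rho_+(u)$. Consequently
$$
1-s_n^2=\rho_-(u_n),\qquad d_n=d_n\chi(u_n).
$$
Now $\rho_-(w_+)=0$, $\chi(\pm i)=0$ and $\varphi(\pm i)=\pm1$. So (4) gives $s_n^2g\to g$ and $s_nh_\pm\to\pm h_\pm$.

Finally put $h_n=h_+-h_-+\varepsilon s_n$ and $k=h_++h_-+\varepsilon$. Then $\|h_n-h\|\le3\varepsilon$, the element $k$ is invertible, and $h_n-s_nk\to0$. Hence $h_n(k^{-1}s_ng)\to g$, which proves (3). $\square$

**3.4. Construction.** Assume $\operatorname{RR}(A)=0$, and fix a pair $(T,b)$ and a number $0<\delta<\frac18$. Choose continuous functions $\kappa,\lambda:[0,1]\to[0,1]$ such that $\kappa(0)=0$, $\kappa=1$ on $[\frac\delta2,1]$, $\lambda=0$ on $[0,\frac\delta2]$, and $\lambda=1$ on $[\delta,1]$. Put
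$$
\ell=\lambda(b),\qquad V=1+(T-1)\kappa(b)\in1+A,\qquad D=\operatorname{her}(1-\ell).
$$
Since $V-T=(1-T)(1-\kappa(b))$, we have
$$
(V-T)\ell=0,\qquad\|(V-T)b\|\le\delta,\qquad\|V-T\|\le2. \tag{5}
$$
The algebra $D$ is $\sigma$-unital. Let $(r_n)$ be an increasing approximate identity of projections for it. Then
$$
\|r_nb\|\le\delta,\qquad x(1-\ell)(1-r_n)\to0\quad(x\in A). \tag{6}
$$

The element $z=V^*V-1$ of $A$ satisfies $\ell z\ell=0$, so $z=(1-\ell)z+\ell z(1-\ell)$. By (6), $(1-r_n)z(1-r_n)\to0$. After discarding finitely many $r_n$, we may assume that $\|(1-r_1)z(1-r_1)\|<\delta$. Then the partial isometry $v_1$ in the polar decomposition of $V(1-r_1)$ lies in $1+A$. With $v_n=v_1(1-r_n)$ we have
$$
v_n^*v_n=1-r_n,\qquad\|v_n-V(1-r_n)\|\le\delta. \tag{7}
$$

Call an ideal $J$ *good* if, for some $n$, there is $W\in\mathcal U_0(A/J)$ with $W(1-r_n)=v_n$ in $M(A/J)$. The same $W$ then serves for all larger $n$. If the zero ideal is good, then
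$$
(W-T)b=(W-T)r_nb+(v_n-V(1-r_n))b+(V-T)b-(V-T)r_nb
$$
has norm at most $6\delta$, by (5)–(7). Thus *the pair is solvable provided that the zero ideal is good for every $\delta$.*

**3.5. Proposition.** *Assume $\operatorname{RR}(A)=0$. A pair that is solvable in every prime quotient of $A$ is solvable in $A$.*

*Proof.* We use the notation of 3.4.

*Step 1. An ideal $J$ is good if and only if there are $U\in\mathcal U_0(A)$ and $n$ such that the element $U(1-r_n)-v_n$ of $A$ has norm less than $\frac14$ modulo $J$.*

Necessity follows by lifting $W$. For sufficiency we work modulo $J$. Put $t=U^*v_n$ and $Y=t+(1-tt^*)r_n$. Since $\|t-(1-r_n)\|<\frac14$, also $\|t^*r_n\|<\frac14$, and so $\|Y-1\|<\frac12$. Hence $Y|Y|^{-1}\in\mathcal U_0(A/J)$. Moreover $Y^*Y(1-r_n)=1-r_n$, so $Y|Y|^{-1}(1-r_n)=t$. Take $W=UY|Y|^{-1}$.

It follows that if the closure of the union of a chain of ideals is good, then some member of the chain is good.

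*Step 2. Every prime ideal $P$ is good.*

By hypothesis there is $U\in\mathcal U_0(A)$ with $\|(U-T)b\|<\delta^2/2$ modulo $P$. As $\lambda(t)\le2t/\delta$, we get $\|(U-V)\ell\|=\|(U-T)\ell\|<\delta$ modulo $P$. Apply (6) to $x=U-V$. For large $n$ we have $\|(U-V)(1-r_n)\|<\delta$ modulo $P$, and (7) and Step 1 apply.

*Step 3. If $J_1$ and $J_2$ are good, so is $J_1\cap J_2$.*

We may assume $J_1\cap J_2=0$. Choose $W_i\in\mathcal U_0(A/J_i)$ as in the definition, with the same $n$, and put $B=A/(J_1+J_2)$. In $M(B)$ the unitary $Z=W_2^*W_1$ satisfies $Z(1-r_n)=1-r_n$, so $Z\in\mathcal U(r_nBr_n)$. Its class in $K_1(B)$ is zero. By 3.1(ii) and (iii), $Z\in\mathcal U_0(r_nBr_n)$, so it lifts to some $Z'\in\mathcal U_0(r_n(A/J_2)r_n)$.

Now $W_1$ and $W_2Z'$ agree in $M(B)$. They therefore define a unitary $W\in\mathcal U(A)$, and $W(1-r_n)=v_n$. The class $[W]$ vanishes in both $K_1(A/J_i)$, so it lies in $K_1(J_1)\cap K_1(J_2)=0$. By 3.1(iii), $W\in\mathcal U_0(A)$.

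Suppose the zero ideal is not good. By Step 1 and Zorn's lemma there is an ideal $J$ which is maximal among those that are not good. It is proper, and by Step 3 it is not the intersection of two strictly larger ideals. So $J$ is prime, contradicting Step 2. $\square$

**3.6. Theorem.** *Let $A$ be a $\sigma$-unital $C^*$-algebra. Then $\operatorname{RR}(M(A))=0$ if and only if $\operatorname{RR}(A)=0$ and $\operatorname{RR}(M(A/P))=0$ for every prime ideal $P$.*

*Proof.* The conditions are necessary, since $A$ is an ideal and $M(A/P)$ a quotient of $M(A)$. If they hold, every test pair is solvable in every prime quotient by 3.3, and hence in $A$ by 3.5. Now apply 3.3 again. $\square$

## 4. THE $K_1$-OBSTRUCTION

**4.1. Definitions.** (i) Following [7], we say that $A$ has *stable weak cancellation* if any two projections in $A\otimes\mathbb K$ that generate the same ideal $I$, and have the same class in $K_0(I)$, are Murray–von Neumann equivalent. This is the *separativity* of [1], cf. [7, 2.3]. For algebras of real rank zero it passes to corners and quotients [1]. It holds for algebras of stable rank one, for purely infinite algebras of real rank zero, and for extremally rich algebras of real rank zero [7, Theorem 3.10].

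We shall use [2, Theorem 3.1]: *if $B$ is unital, of real rank zero, and has stable weak cancellation, then every element of $K_1(B)$ is the class of a unitary in $B$.*

(ii) For a prime $C^*$-algebra $B$ of real rank zero put
$$
K_1^\circ(B)=\bigcap_LK_1(L)\subset K_1(B),
$$
where $L$ ranges over the non-zero ideals. These are the classes that vanish in every proper quotient. If $B$ has a non-zero simple ideal $L$, then $K_1^\circ(B)=K_1(L)$.

**4.2. Proposition.** *Assume that $A$ has real rank zero and stable weak cancellation, and that $K_1(A/J)\to K_1(M(A/J))$ is injective for every ideal $J$. Then every pair $(T,b)$ with $[T]=0$ in $K_1(M(A))$ is solvable.*

*Proof.* In the notation of 3.4, we show that the zero ideal is good. Let $S$ be the ideal generated by $D$. In $M(A/S)$ we have $\ell=1$ and $r_n=0$, so $v_n=V=T$ there. Thus $T\in\mathcal U(A/S)$, and the hypothesis gives $[T]=0$ in $K_1(A/S)$. Put
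$$
r_n'=1-v_nv_n^*=r_1'+v_1(r_n-r_1)v_1^*\in S .
$$
Since the index of $T$ is zero, $[r_1]=[r_1']$ in $K_0(S)$.

Let $S'$ be the ideal generated by all the $r_n'$. Modulo $S'$ we have $r_n=r_1$ for every $n$, so $(1-\ell)(1-r_1)=0$ by (6). Then (5) gives $V(1-r_1)=T(1-r_1)$, and so $v_1=T(1-r_1)$. Hence $Tr_1T^*=r_1'=0$ modulo $S'$, which means that $r_1\in S'$.

It follows that for large $n$ we have $r_1\in\operatorname{id}(r_n')$, $r_1'\in\operatorname{id}(r_n)$, and $[r_1]=[r_1']$ in $K_0(\operatorname{id}(r_n))$. Then $r_n$ and $r_n'$ generate the same ideal and have the same class in its $K_0$-group. So there is $t\in S$ with $t^*t=r_n$ and $tt^*=r_n'$.

The unitary $W=v_n+t\in\mathcal U(A)$ equals $T$ modulo $S$. Hence $[W]$ lies in $K_1(S)=K_1(D)=\bigcup_jK_1(r_jAr_j)$. By 4.1(i), $[W]=[Z]$ for some $Z\in\mathcal U(r_jAr_j)$ with $j\ge n$. Then $WZ^*\in\mathcal U_0(A)$ and $WZ^*(1-r_j)=v_j$. $\square$

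**4.3. Theorem.** *For a $\sigma$-unital $C^*$-algebra $A$ with stable weak cancellation the following conditions are equivalent:*

(i) $\operatorname{RR}(M(A))=0$.

(ii) *$\operatorname{RR}(A)=0$, and $K_1(A/J)\to K_1(M(A/J))$ is injective for every ideal $J$.*

(iii) *$\operatorname{RR}(A)=0$, and $K_1^\circ(B)=0$ for every non-unital prime quotient $B$ of $A$.*

*Proof.* (i) implies (ii) by 3.1(ii), applied to the quotient $M(A/J)$ of $M(A)$. And (ii) implies (i) by 4.2 and 3.3.

(iii) ⇒ (ii). Let $0\ne\alpha\in K_1(A/J)$. By continuity of $K_1$ and Zorn's lemma, $A/J$ has a quotient $B$ such that $\alpha$ is non-zero in $K_1(B)$ but vanishes in every proper quotient of $B$. Thus $\alpha\in K_1(L)$ for every non-zero ideal $L$ of $B$. By 3.1(ii) no two such ideals are orthogonal. So $B$ is prime and $K_1^\circ(B)\neq0$. By (iii), $B$ is unital. Hence $\alpha$ has non-zero image in $K_1(M(B))$, and therefore in $K_1(M(A/J))$.

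(ii) ⇒ (iii). Let $B$ be a non-unital prime quotient, and let $\alpha\in K_1^\circ(B)$. Choose an increasing approximate identity of projections $(e_n)$ for $B$, with $e_0=0$. Each $(1-e_n)B(1-e_n)$ is non-zero, so its $K_1$-group contains $\alpha$. After passing to a subsequence we may assume that $\alpha\in K_1(f_nBf_n)$ for all $n\geq1$, where $f_n=e_n-e_{n-1}$.

By 4.1(i) there is a unitary $u_n$ of $f_nBf_n$ with class $(-1)^{n+1}\alpha$. Put $u=\sum u_n\in M(B)$. By 3.1(ii) and (iii), each $u_n+u_{n+1}$ is a product of two exponentials in the corner given by $f_n+f_{n+1}$, with exponents of norm at most $\pi$. Summing the exponents over odd $n$ shows that $u$ is homotopic to $1$ in $M(B)$. Summing over even $n$ shows that $u$ is homotopic to $u_1+1-f_1$. Thus $\alpha$ vanishes in $K_1(M(B))$, and $\alpha=0$ by (ii). $\square$

**4.4. Corollary.** *Let $A$ be $\sigma$-unital with stable weak cancellation, and suppose $A$ has no non-zero unital quotient, as is the case when $A$ is stable. Then $\operatorname{RR}(M(A))=0$ if and only if $\operatorname{RR}(A)=0$ and $K_1(A/J)=0$ for every ideal $J$.*

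*Proof.* The proof of (iii) ⇒ (ii) shows that a non-zero class in some $K_1(A/J)$ produces a prime quotient $B$ with $K_1^\circ(B)\ne0$. The converse is clear. $\square$

**4.5. Remarks.** (i) By 3.6, the equivalence of (i) and (iii) in 4.3 requires stable weak cancellation only for the non-unital prime quotients of $A$.

(ii) If $\operatorname{tsr}(A)=1$ and $K_1(A)=0$, then $K_1$ vanishes for all quotients, so 4.3 contains Lin's theorem. Thiel's separable counterexample in [20] has $K_1(A)=0$, but it has a stable Kirchberg quotient $B$ with $K_1^\circ(B)=\mathbb Z$. Theorem 4.3 says that, given stable weak cancellation, there is no obstruction of any other kind.

## 5. EXTREMAL RICHNESS

*In this section $A$ is separable.*

**5.1. Known results.** An extreme point of the unit ball of a unital $C^*$-algebra $M$, briefly an *extremal*, is a partial isometry $u$ with $(1-uu^*)M(1-u^*u)=0$. The projections $1-uu^*$ and $1-u^*u$ are its *defect projections*. If $M$ is prime, one of them is zero.

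For a hereditary subalgebra $H$ of $A$, an extremal of the unitization lying in $1+H$ is also an extremal of $M(A)$. The defect projections of these extremals are called the defect projections of $H$, and $\mathcal D(H)$ is the ideal of $H$ that they generate. The following facts come from the work of Brown and Pedersen; see [5] and the review in [7, §§1–2].

(i) Extremal richness passes to quotients and hereditary subalgebras, and extremals lift from quotients of an extremally rich algebra. The quasi-invertible elements form an open set. Each has closed range, and its polar part is an extremal.

(ii) If $H$ is extremally rich, then $\mathcal D(H)$ is the smallest ideal whose quotient has stable rank one. A simple extremally rich algebra has stable rank one or is purely infinite.

(iii) If $p$ and $q$ are defect projections of an extremally rich algebra $M$, there is a partial isometry $w\in pMq$ with $(p-ww^*)M(q-w^*w)=0$ [5, Proposition 4.4].

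(iv) If $N$ is an ideal of $M$ with $\operatorname{tsr}(N)=1$, if $M/N$ is extremally rich, and if its extremals lift, then $M$ is extremally rich [5, Theorem 6.1].

**5.2. Definition.** Let $E(A)$ be the closed sum of all unbounded simple ideals of $A$ that are elementary or purely infinite. It is a countable $c_0$-direct sum of these ideals, which we call its *summands*.

**5.3. Lemma.** *If $A$ is prime and non-unital and $M(A)$ is extremally rich, then $A$ has a non-zero simple ideal which is elementary or purely infinite.*

*Proof.* We may assume that $A$ has no minimal projection. Given a non-zero ideal $K$, carry out 2.4(a) with $K_n=K$. By (1), $y$ is an isometry in $M(A)/K$, so there is an extremal $v=y+k$ with $k\in K$. Since $M(A)$ is prime and $v$ is a non-unitary isometry in $Q(A)$, the element $v$ is an isometry. Its defect projection $q_K=1-vv^*$ lies in $M(A,K)$ but not in $A$.

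Put $Y_N=y_N+k\in1+K$. By (1) and (2),
$$
Y_N^*Y_N-1=(y_N-y)^*k+k^*(y_N-y)\to0,\qquad Y_N^*a_N=k^*a_N\to0 .
$$
So for large $N$ the polar part of $Y_N$ is a non-unitary isometry in $1+K$. Thus no non-zero ideal has stable rank one, and $A$ has a defect projection $p\ne0$.

Apply 5.1(iii) to $p$ and $q_K$. The resulting partial isometry $w$ lies in $K$, so $w^*w\ne q_K$. By primeness $p=ww^*\in K$. As $K$ was arbitrary, $\operatorname{id}(p)$ is the least non-zero ideal of $A$. It is simple, and it is purely infinite by 5.1(ii). $\square$

**5.4. Lemma.** *Assume that $M(A)$ is extremally rich, and put $E=E(A)$.*

(i) *Every prime ideal $P$ with $A/P$ non-unital has the form $L^\perp$ for a summand $L$ of $E$.*

(ii) $\mathcal D(A)\subset E+E^\perp$.

*Proof.* (i) By 5.3, $A/P$ has a simple ideal which is elementary or purely infinite. Suppose that every ideal not contained in $P$ meets $P$ non-trivially. The primitive ideal space is second countable. So there are ideals $K_1\supset K_2\supset\cdots$, not contained in $P$, such that every ideal not contained in $P$ contains some $K_n$.

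Carry out 2.4(b). Then $y$ is extremal modulo $A$ and modulo $M(A,P)$, and hence modulo their intersection $P$. Choose an extremal $v=y+k$ with $k\in P$. The projection $q=1-v^*v$ lies in $A$ but not in $P$. So $a_n\in K_n\subset\operatorname{id}(q)$ for large $n$. Since $1-vv^*$ annihilates $\operatorname{id}(q)$, we get from (2) that
$$
a_n=vv^*a_n=vk^*a_n\to0,
$$
a contradiction.

Thus some ideal $K\not\subset P$ has $K\cap P=0$. It embeds as a non-zero ideal of $A/P$, so it contains a simple ideal $L$ which is elementary or purely infinite. Then $P=L^\perp$, and $L$ is unbounded.

(ii) Take $q$ as in 2.5, using all the summands of $E$. Given a defect projection $p$ of $A$, choose $w\in pM(A)q\subset E$ as in 5.1(iii). For each summand $L$, the projection $q-w^*w$ is non-zero in $M(A/L^\perp)$, so $L\subset\operatorname{id}(q-w^*w)$. Hence $p-ww^*\in E^\perp$. $\square$

**5.5. Lemma.** *If $A$ is pointwise unital and $M(A)$ is extremally rich, then every defect projection $p$ of $A$ annihilates $\mathcal D(I_\beta)$ for some $\beta>0$.*

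*Proof.* First note that $\mathcal D(I_\beta)$ is generated by the defect projections of the algebras $A(\alpha,\beta)$, $0<\alpha<\beta$. Indeed, modulo the ideal they generate each $A(\alpha,\beta)$ has stable rank one. Then so does the direct limit $A(0,\beta)$, and so does $I_\beta$, in which that limit is a full hereditary subalgebra.

Call an ideal *persistent* if it meets every $\mathcal D(I_\beta)$ non-trivially, and suppose that $K_0=\operatorname{id}(p)$ is persistent. Put $\beta_1=1$. Given $\beta_n$ and a persistent ideal $K_{n-1}$, choose $0<\alpha_n<\beta_n$ and an extremal $v_n\in1+A(\alpha_n,\beta_n)$ such that $K_{n-1}$ is not annihilated by both of
$$
p_n=1-v_nv_n^*,\qquad q_n=1-v_n^*v_n .
$$
We can arrange that $K_{n-1}\cap\operatorname{id}(q_n)\ne0$ and that some persistent ideal $K_n\subset K_{n-1}$ is annihilated by $p_n$. There are two cases.

If one of $K_{n-1}\cap\operatorname{id}(p_n)$ and $K_{n-1}\cap\operatorname{id}(q_n)$ is persistent, we may assume it is the latter, replacing $v_n$ by $v_n^*$ if necessary. We take this ideal as $K_n$. If neither is persistent, we may assume in the same way that the latter is non-zero, and we take $K_n=K_{n-1}\cap\mathcal D(I_\beta)$ for a sufficiently small $\beta$.

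Now choose a primitive ideal $P_n$ not containing $K_{n-1}\cap\operatorname{id}(q_n)$. Then choose $\beta_{n+1}<\min(\alpha_n,1/n)$ with $I_{\beta_{n+1}}\subset P_n$. This completes the recursion.

We have $p_k\in P_n$ for all $k$ and $n$. For $k<n$ this holds because $p_kK_{n-1}=0$, for $k=n$ because $q_n\notin P_n$, and for $k>n$ by the choice of $\beta_{n+1}$. Passing to $A/\bigcap P_n$, we may therefore assume that every $p_k$ is zero. Then $1+\sum_{k\ge n}(v_k-1)$ is a co-isometry in $M(A)$, with defect projection $q^{(n)}=\sum_{k\ge n}q_k$.

Choose $w_n\in pM(A)q^{(n)}\subset A$ as in 5.1(iii), and put $r_n=w_nw_n^*$. Modulo $\operatorname{id}(r_n)$ we have $pAq^{(n)}=0$, so
$$
\operatorname{id}(r_n)=\operatorname{id}(p)\cap\operatorname{id}(q^{(n)})\subset I_{\beta_n}.
$$
These ideals decrease, and they are non-zero because $\operatorname{id}(r_n)\not\subset P_n$. As the $r_n$ are projections, Zorn's lemma gives an ideal $P$ which is maximal among those containing no $r_n$. It is prime, hence primitive, and it contains no $I_\beta$. This contradicts pointwise unitality. $\square$

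**5.6. Lemma.** *Assume that $A$ is pointwise unital and extremally rich, and that every defect projection of $A$ annihilates some $\mathcal D(I_\beta)$. Then $M(A)$ is extremally rich.*

*Proof.* Suppose first that $A$ has a co-unital ideal $I$ of stable rank one. Then $M(A,I)$ has stable rank one by 2.3. The quotient $M(A)/M(A,I)=A/I$ is extremally rich, and its extremals lift to extremals in $1+A$. So $M(A)$ is extremally rich by 5.1(iv).

In general put $D_n=\mathcal D(I_{1/n})$ and $D=\mathcal D(A)$. By the first paragraph each $M(A/D_n)$ is extremally rich, and by 2.6, $M(A/D)$ has stable rank one. By Baire's theorem, the elements $x\in M(A)$ that are invertible in $M(A/D)$ and quasi-invertible in every $M(A/D_n)$ are dense. It is enough to approximate such an $x$.

Consider the contractions $u_\delta=x\max(|x|,\delta)^{-1}$. In each $M(A/D_n)$ they are constant and extremal for small $\delta$. Choose $\gamma>0$ with $|x|\ge\gamma$ in $M(A/D)$, and a continuous function $k$ that is $1$ on $[0,\frac\gamma2]$ and $0$ on $[\gamma,\infty[$. For $a\in A$ and $\delta,\delta'\le\frac\gamma2$,
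$$
(u_\delta-u_{\delta'})a=(u_\delta-u_{\delta'})k(|x|)a,\qquad k(|x|)a\in D .
$$
By hypothesis $D$ lies in the closure of $\bigcup D_n^\perp$. If $j\in D_n^\perp$, then $(u_\delta-u_{\delta'})j\in D_n\cap D_n^\perp=0$ for small $\delta,\delta'$. Hence $u_\delta a$ converges as $\delta\to0$. The same argument applies to $x^*$, so $u_\delta$ converges strictly to some $u\in M(A)$, and $x=u|x|$.

The element $u$ is extremal in every $M(A/D_n)$, and $\bigcap D_n=0$, so $u$ is extremal. Thus $x$ is the limit of the quasi-invertible elements $u(|x|+\varepsilon)$. $\square$

**5.7. Theorem.** *Let $A$ be a separable $C^*$-algebra, and put $E=E(A)$. Then $M(A)$ is extremally rich if and only if the following conditions hold:*

(a) *$A$ is extremally rich.*

(b) *Every primitive quotient of $A/E$ is unital.*

(c) $\operatorname{tsr}(A/(E+E^\perp))=1$.

(d) *Every defect projection of $A/E$ annihilates $\mathcal D(I)$ for some co-unital ideal $I$ of $A/E$.*

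*Proof.* If $M(A)$ is extremally rich, then (a) holds, (b) and (c) follow from 5.4, and (d) follows from 5.5 applied to $A/E$.

Conversely, assume the conditions. By [6, Theorem 4.8(iii)], $M(A)$ is extremally rich provided that $M(E)$ and $M(A/E)$ are extremally rich and $\operatorname{tsr}(M(A/(E+E^\perp)))=1$. The last two requirements follow from 5.6 and 2.6. Finally, $M(E)$ is the product of the algebras $M(L)$ over the summands $L$. Each of these is extremally rich, by [11, Corollary 3.8] when $L$ is purely infinite. So is their product, by [6, Theorem 3.9(iv)]. $\square$

## 6. APPLICATIONS, REMARKS, AND QUESTIONS

Thiel [20] computed $\operatorname{RR}(M(N\otimes\mathbb K))$ for countably decomposable factors $N$. He left open the case of other von Neumann algebras, including general factors of type III.

**6.1. Corollary.** *For a von Neumann algebra $N$, we have $\operatorname{RR}(M(N\otimes\mathbb K))=0$ if and only if $N$ is the direct sum of a finite algebra and an algebra of type* III.

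*Proof.* The algebra $N$ is extremally rich and of real rank zero, so 4.4 applies to $N\otimes\mathbb K$. Let $J$ be a norm closed ideal of $N$. Since $K_1(N)=0$, the group $K_1(N/J)$ is the kernel of $K_0(J)\to K_0(N)$. Also $K_0(J)=\varinjlim K_0(pNp)$, taken over the projections $p\in J$. We may treat central summands separately.

If $N$ is finite, then $\operatorname{tsr}(N)=1$ and the kernel is zero. If $N$ has type III, then $K_0(J)=0$. If $N\neq0$ is semifinite and properly infinite, then $K_0(N)=0$, whereas $K_0(J)\ne0$ for the ideal $J$ generated by the finite projections. $\square$

Part (i) of the next result extends the separable case of [6, 5.9 and 5.10] from $CCR$ algebras to all algebras of stable rank one. Part (ii) extends results of [11] and [17]. Recall that a *dual* $C^*$-algebra is a $c_0$-direct sum of elementary ones.

**6.2. Corollary.** *Let $A$ be separable.*

(i) *If $\operatorname{tsr}(A)=1$, then $M(A)$ is extremally rich if and only if $A$ has a dual ideal $I$ such that $A/I$ is pointwise unital.*

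(ii) *If $A$ has no non-zero unital quotient, for example if $A$ is stable, or simple and non-unital, then $M(A)$ is extremally rich if and only if $A$ is a $c_0$-direct sum of simple algebras that are elementary or purely infinite.*

*Proof.* In both parts necessity follows from 5.7(b). Sufficiency follows as in the proof of 5.7. $\square$

The following answers, for separable algebras, the question in [6, Remark 3.14(i)].

**6.3. Corollary.** *Let $A$ be separable and the closure of the union of an increasing sequence of ideals $K_n$. If every $M(K_n)$ is extremally rich, then so is $M(A)$.*

*Proof.* We check the conditions of 5.7. Condition (a) holds because extremals in $1+K_n$ are extremal in $M(A)$.

A non-zero unital ideal in a prime algebra is the whole algebra. So if $A/P$ is prime and non-unital and $K_n\not\subset P$, the image of $K_n$ in $A/P$ is prime and non-unital. By 5.4(i) for $K_n$, there is an elementary or purely infinite simple ideal $L\not\subset P$, and then $P=L^\perp$. This gives (b).

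The same remark shows that each summand of $E=E(A)$ lying in $K_n$ is a summand of $E(K_n)$. Hence $\mathcal D(K_n)\subset E+E^\perp$, by 5.4(ii) for $K_n$. Since $\bigcup\mathcal D(K_n)$ is dense in $\mathcal D(A)$, condition (c) follows.

For (d) we pass to $A/E$, and so assume that $A$ is pointwise unital. It suffices to show that each defect projection $p$ of each $K=K_n$ annihilates some $\mathcal D(I_\beta)$. Write $p=p_1+p_2$, with $p_1\in E(K)$ and $p_2$ orthogonal to $E(K)$. Every simple ideal of $A$ is orthogonal to some $I_\beta$, so $p_1$ annihilates $I_\beta$ for small $\beta$.

Put $A'=A/\operatorname{id}(p_2)^\perp$, and let $K'$ be the image of $K$. It is an essential ideal, so $A'\subset M(K')$. By (b) and (d) for $K$, the algebra $K'$ is pointwise unital and has a co-unital ideal $I'$ of stable rank one. Then $N=M(K',I')$ has stable rank one by 2.3, and $A'\cap N$ is co-unital in $A'$. Every extremal in $1+(A'\cap N)$ is extremal in $M(K')$ and lies in $1+N$, so it is unitary. Thus $\mathcal D(I_\beta)$ vanishes in $A'$ for small $\beta$, which means that $p_2\mathcal D(I_\beta)=0$. $\square$

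**6.4. Examples.** (i) *There is a separable $AF$-algebra $A$ with $\operatorname{tsr}(M(A))=2$.* This answers [6, Question 5.8(ii)]. The phenomenon is closely related to Perera's results [18] on simple algebras of finite scale.

Let $(p_n)$ be orthogonal projections of infinite rank with sum $1$ on a separable Hilbert space $\mathcal H$. Let $A$ be generated by the $p_n$ and the compact operators $\mathbb K$. Since $A$ is primitive and non-unital, $\operatorname{tsr}(M(A))>1$ by 2.6.

The ideal $N=M(A,\mathbb K)$ consists of the operators $x$ for which all $xp_n$ and $p_nx$ are compact, and $M(A)/N=\ell^\infty$. A finite subset of $N$ is approximately contained in a corner $fB(\mathcal H)f$, where $f=\sum f_n$ and $f_n\le p_n$ has finite non-zero rank. There is another projection of this form orthogonal to $f$, so the corner lies in a copy of $B(\mathcal H)\otimes\mathbb K$ inside $N$. Stable algebras have stable rank at most $2$, so $\operatorname{tsr}(N)\le2$. Rieffel's estimate for extensions [19] now gives
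$$
\operatorname{tsr}(M(A))\le\max(\operatorname{tsr}(N),\operatorname{tsr}(\ell^\infty)+1)=2 .
$$

(ii) *There is a separable $C^*$-algebra $A$, all of whose irreducible representations are finite dimensional, such that $Q(A)$ is infinite.* This answers the question in [6, 5.14(ii)], and shows that pointwise unitality alone does not make the corona finite.

We use weighted shifts of the kind familiar from the theory of almost commuting matrices. Define $y_n\in\mathbb M_{2n}$ by $y_n\xi_j=\min(1,j/n)\xi_{j+1}$ for $1\le j<2n$, and $y_n\xi_{2n}=0$. Put
$$
y=(y_n),\qquad J=\bigoplus\mathbb M_{2n},\qquad C=C^*(1,y)+J\subset\prod\mathbb M_{2n}.
$$
Let $A$ be the ideal of $C$ generated by $J$ and $d=1-yy^*$. Let $f=(f_n)$, where $f_n$ is the projection onto $\mathbb C\xi_{2n}$. Then $yy^*-y^*y\in f+J$, so $f\in C$, and $C$ is commutative modulo $J$ and $f$.

The $n$th entry of $d$ is supported on $\xi_1,\dots,\xi_n$, and a word of length $k$ in $y$ and $y^*$ moves indices by at most $k$. Hence $fA\subset J$. It follows that $f\notin A$ and that $A/J$ is commutative, so the irreducible representations of $A$ are finite dimensional. Finally, $A$ is essential in $C$, so $C/A\subset Q(A)$. There $yy^*=1$ and $y^*y=1-f\ne1$.

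**6.5. Questions.** (i) For which $\sigma$-unital $A$ of real rank zero with stable weak cancellation does the corona $Q(A)$ have real rank zero?

(ii) If $A$ is $\sigma$-unital and $\operatorname{tsr}(A)=1$, is $\operatorname{tsr}(M(A))$ always $1$, $2$ or $\infty$?

(iii) Does Theorem 5.7 hold for all $\sigma$-unital algebras?
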